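\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\Bex}{{\cal B}^{\textnormal{ex}}}
\newcommand{\Bme}{{\cal B}^{\textnormal{me}}}
\newcommand{\wt}{\textnormal{wt}}

\title{Area limit laws for discrete excursions and meanders\\ by a cyclic shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schwerdtfeger's limit laws for the area under excursions and meanders with an arbitrary finite aperiodic step set, for every sign of the drift and including convergence of all moments. It rests on a bijection which splits a meander with a marked step into a cyclically shifted free walk and a shorter meander. For excursions, and for meanders with negative drift, the first piece takes up almost the whole length and is asymptotically a Brownian bridge before the shift. The same decomposition bounds all moments by induction. No kernel method, singularity analysis or local limit theorem for conditioned walks is needed. We also correct the normalising constant in the original statement.
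\end{abstract}

\section{Introduction}

Tak\'acs \cite{Takacs91,Takacs95} found the limiting area distributions of excursions and meanders with steps $\pm1$. For larger step sets, Banderier and Flajolet \cite{BanFla02} obtained the enumeration by the kernel method, and Banderier and Gittenberger \cite{BanGit06} studied the mean area. The full limit laws, with moment convergence, are due to Schwerdtfeger \cite[Theorem 2.1]{Sch11}. His proof differentiates a functional equation repeatedly, solves the resulting equations by determinants in the small roots of the kernel, and follows the singularities of these roots through a double induction.

There is also a probabilistic route. Meanders with zero drift converge to the Brownian meander by Iglehart \cite{Iglehart74} and Bolthausen \cite{Bolthausen76}, whose proof is very short. Excursions have required much more work. The invariance principles of Sohier \cite{Sohier10} and of Caravenna and Chaumont \cite{CarCha13} rely on ladder variables and on sharp local limit theorems for walks killed below zero, such as those of \cite{VatWac09,Doney12}. Moment convergence needs tail bounds in addition. Xu \cite{Xu26} recently proved such bounds, together with the invariance principle, even for triangular arrays, by means of a Tauberian argument, a series of estimates for killed walks and again killed local limits. An easy proof is classical when the only negative step is $-1$: a bridge shifted cyclically to its minimum is then an excursion with the right law, see e.g.\ \cite{Kersting11}. For general steps this fails, since the minimum may be attained several times and the shifted bridge is biased.

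In this paper we show that the cyclic shift works for every step set once a second, shorter path is appended to the shifted walk. The resulting identity is exact, and it holds for excursions and meanders at once. It reduces the excursion and negative drift cases to the free walk and gives the moment bounds in all three Brownian cases. From outside we use only Donsker's theorem, the ordinary local limit theorem, a maximal inequality, and the standard constructions of the Brownian excursion and meander. Not even the asymptotic number of excursions is needed.

\medskip
\noindent
\textbf{Remark.} Several ingredients have a history. The counting identity \eqref{eq:rec} is the coefficient form of the Spitzer--Baxter identity, and proving such identities by cyclic rearrangement goes back to Spitzer \cite{Spitzer56}, see also \cite[Chapter XII]{Feller71} and \cite{AliChaDon05}. Closest to our bijection are the construction of a walk from cyclically shifted pieces by Abramson and Pitman \cite{AbrPit11} and the study of shifted walks with non-zero endpoint by Lupu, Pitman and Tang \cite{LupPitTan15}. The convergence of bridges is due to Liggett \cite{Liggett68}, and the weak convergence argument in Section \ref{sec:zero} is Bolthausen's. We include proofs of both. What we contribute is the use of the decomposition \eqref{eq:decomp}, through Lemmas \ref{lem:J} and \ref{lem:moments}, in place of all estimates for killed walks.

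\section{Statement of results}\label{sec:results}

We keep the setting of \cite{Sch11}. Let ${\cal S}\subset\mathbb{Z}$ be finite with $\min{\cal S}=-c<0<d=\max{\cal S}$. Each $i\in{\cal S}$ carries a weight $s_i>0$, and $S(u)=\sum_i s_iu^i$. Throughout, ${\cal S}$ is \emph{aperiodic}: the differences of its elements have greatest common divisor $1$.

A \emph{walk} is a sequence $w=(w_0,\ldots,w_m)$ with $w_0=0$ and steps $w_i-w_{i-1}\in{\cal S}$. Its weight $\wt(w)$ is the product of the weights of its steps. Its length, final altitude, area and height are
\[
l(w)=m,\qquad h(w)=w_m,\qquad a(w)=\sum_{i=0}^m w_i,\qquad \|w\|=\max_i|w_i|.
\]
We write $vw$ for the walk which makes the steps of $v$ and then those of $w$. A \emph{meander} is a walk with all $w_i\ge0$, and an \emph{excursion} is a meander with $h(w)=0$. Let $X_m$ be the area of an excursion of length $m$, and let $Z_m$ and $H_m$ be the area and final altitude of a meander of length $m$, each path being drawn with probability proportional to its weight.

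The \emph{drift} is $\gamma=S'(1)/S(1)$. The strictly convex function $t\mapsto S(e^t)$ tends to infinity at both ends, so $S'$ has a unique positive zero $\tau$. We have $\tau>1$ if $\gamma<0$, and $\tau=1$ if $\gamma=0$. Put
\[
\sigma=\tau\sqrt{S''(\tau)/S(\tau)}.
\]

\subsection*{Brownian motion, excursion and meander}

Let ${\cal B}$ be a standard Brownian motion. We use the following two constructions of the Brownian excursion $\Bex$ and the Brownian meander $\Bme$ on $[0,1]$.

For $f\in C[0,1]$ with $f(0)=0$, let $s$ be the first point at which $f$ is minimal, and define the cyclic shift
\[
(Vf)(t)=\begin{cases} f(s+t)-f(s), & 0\le t\le 1-s,\\ f(1)-f(s)+f(s+t-1), & 1-s\le t\le 1.\end{cases}
\]
The Brownian bridge has almost surely a unique minimum point, and its image under $V$ is distributed as $\Bex$ (Vervaat \cite{Vervaat79}).

For $f\in C[0,\infty)$ let
\[
T=T(f)=\inf\{t\ge0:\ f\ge f(t)\text{ on }[t,t+1]\},\qquad (Uf)(t)=f(T+t)-f(T),\quad 0\le t\le1.
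\]
For $f={\cal B}$, the time $T$ is the beginning of the first excursion above the running minimum which lasts longer than $1$. Almost surely $T<\infty$ and ${\cal B}>{\cal B}(T)$ on $(T,T+1]$, and $U{\cal B}$ is distributed as $\Bme$, see \cite{Bolthausen76} and \cite[Section VIII.4]{Bertoin96}.

The limiting areas are ${\cal BEA}=\int_0^1\Bex(t)\,{\rm d}t$ and ${\cal BMA}=\int_0^1\Bme(t)\,{\rm d}t$. Their moments are given in \cite{Takacs91,Takacs95}.

\begin{theorem}[Schwerdtfeger]\label{theo:area}
As $m\to\infty$ the following hold.
\begin{enumerate}
\item For every drift, $X_m/(\sigma m^{3/2})\tod{\cal BEA}$.
\item If $\gamma<0$, then $Z_m/(\sigma m^{3/2})\tod{\cal BEA}$.
\item If $\gamma=0$, then $\big(Z_m/(\sigma m^{3/2}),\,H_m/(\sigma m^{1/2})\big)\tod\big({\cal BMA},\,\Bme(1)\big)$.
\item If $\gamma>0$, then $\EE Z_m\sim\gamma m^2/2$, the standard deviation of $Z_m$ is $O(m^{3/2})$, and $Z_m/(\gamma m^2/2)\to1$ in probability.
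\end{enumerate}
In items 1--3 all moments converge, including the mixed moments in item 3.
\end{theorem}

\noindent
\textbf{Remark.} \textit{i)} In \cite[Theorem 2.1]{Sch11} the factor $1/\sigma$ is printed as $\beta/\sqrt2$, where $\beta=\sqrt{2S(\tau)/S''(\tau)}$. Since $1/\sigma=\beta/(\sqrt2\,\tau)$, the two agree only for zero drift. The factor $\tau$ is necessary: replacing $S(u)$ by $S(\lambda u)$ leaves the weight of every excursion unchanged, hence also the law of $X_m$, but it divides $\beta$ and $\tau$ by $\lambda$.

\noindent
\textit{ii)} The paper \cite{Sch11} also extends the limit laws to a class of functional equations which need not come from walks, and derives recursions for Brownian moments. We do not treat those further results.

\medskip
Items 1--3 will follow from one statement about whole paths. Let $R=(R_n)_{n\ge0}$ be the random walk started at $0$ whose independent steps take the value $i$ with probability $s_i\tau^i/S(\tau)$. They have mean $0$ and variance $\sigma^2$. The probability that $R$ begins with a given walk $w$ is
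\[
p(w)=\wt(w)\,\tau^{h(w)}S(\tau)^{-l(w)}.
\]
Fix $\theta\in[0,1]$ and put $p_\theta(w)=p(w)\theta^{h(w)}$ for $h(w)\ge0$, with $0^0=1$. Let $M_m$ be a meander of length $m$ drawn with probability proportional to $p_\theta$. Then
\begin{center}
$X_m\stackrel{d}{=}a(M_m)$ for $\theta=0$,\qquad $(Z_m,H_m)\stackrel{d}{=}(a(M_m),h(M_m))$ for $\gamma\le0$, $\theta=1/\tau$.
\end{center}
For a walk $w$ of length $m\ge1$, let $\widehat w\in C[0,1]$ be the linear interpolation of the points $\big(i/m,\,w_i/(\sigma\sqrt m)\big)$.

\begin{theorem}\label{theo:path}
In $C[0,1]$ we have $\widehat M_m\tod\Bex$ if $\theta<1$, and $\widehat M_m\tod\Bme$ if $\theta=1$. In both cases $\EE\|M_m\|^r=O(m^{r/2})$ for every $r\ge2$.
\end{theorem}

Since
\[
\frac{a(w)}{\sigma m^{3/2}}=\int_0^1\widehat w(t)\,{\rm d}t+\frac{\widehat w(1)}{2m},\qquad \frac{h(w)}{\sigma m^{1/2}}=\widehat w(1),
\]
the weak limits in items 1--3 follow by continuous mapping. Both quantities are at most $2\|w\|/(\sigma\sqrt m)$, so every monomial in them is uniformly integrable and all moments converge. It remains to prove Theorem \ref{theo:path} and item 4.

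\section{The fundamental decomposition}

Call a walk $D$ a \emph{descent} if $D_i>h(D)$ for all $i<l(D)$. The empty walk is a descent. Every walk $x$ factorises uniquely as $x=DA$, with $D$ a descent and $A$ a meander: the cut is at the first time the minimum is attained. Put $V(x)=AD$. After rescaling this is the map $V$ of Section \ref{sec:results}, and $\|V(x)\|\le3\|x\|$.

\begin{lemma}\label{lem:bij}
For $m\ge1$ there is a bijection between
\begin{itemize}
\item the pairs $(w,i)$, where $w$ is a meander of length $m$ and $1\le i\le m$, and
\item the pairs $(x,v)$, where $x$ is a non-empty walk with $h(x)\ge0$, $v$ is a meander and $l(x)+l(v)=m$,
\end{itemize}
under which $w=V(x)\,v$.
\end{lemma}

\begin{proof}
Both sets correspond to the triples $(A,D,v)$ of total length $m$ in which $A$ is a non-empty meander, $D$ is a descent, $v$ is a meander and $h(A)+h(D)\ge0$.

Given $(w,i)$, let $A$ consist of the first $i$ steps and factorise the rest as $Dv$. Then $h(A)+h(D)$ is an altitude of $w$, hence non-negative. Conversely $w=ADv$ is a meander, because after time $i=l(A)$ it never drops below $h(A)+h(D)$.

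Given $(x,v)$, factorise $x=DA$. Here $A$ is non-empty, since a non-empty descent ends below $0$. Conversely, every triple gives an admissible $x=DA$. Finally $w=ADv=V(x)\,v$.
\end{proof}

Let $\mu_m$ be the total $p_\theta$-weight of the meanders of length $m$, so that $\mu_0=1$. Let $\nu_k$ be that of all walks of length $k$ with final altitude $\ge0$, and let $Y_k$ be such a walk, drawn with probability $p_\theta/\nu_k$. The bijection only rearranges steps, so $p_\theta(w)=p_\theta(x)p_\theta(v)$. Summing gives
\begin{equation}\label{eq:rec}
m\mu_m=\sum_{j=0}^{m-1}\mu_j\nu_{m-j}.
\end{equation}
Every meander of length $m$ is counted exactly $m$ times, and therefore
\begin{equation}\label{eq:decomp}
M_m\stackrel{d}{=}V(Y_{m-J})\,M_J,\qquad \PP(J=j)=\frac{\mu_j\nu_{m-j}}{m\mu_m}\quad(0\le j<m),
\end{equation}
where $J=J_m$ and the walks $Y_k$, $M_j$ on the right are independent.

For $\theta=0$ some $\mu_j$ or $\nu_k$ may vanish. The corresponding terms have probability zero in \eqref{eq:decomp}, and we always omit such indices. There are only finitely many of them, by Lemma \ref{lem:free} below and the inequality $m\mu_m\ge\nu_m$.

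\section{Estimates for the two pieces}

Constants may depend on the weights and on $\theta$. We need three textbook facts about the free walk $R$. By Donsker's theorem, the linear interpolation $t\mapsto R_{mt}/(\sigma\sqrt m)$ converges in law to ${\cal B}$ in $C[0,\infty)$, with the topology of locally uniform convergence. By Doob's and Hoeffding's inequalities,
\begin{equation}\label{eq:max}
\EE\max_{i\le n}|R_i|^r=O(n^{r/2})\qquad(r\ge2).
\end{equation}
By aperiodicity and the local limit theorem \cite[\S49]{GneKol54}, uniformly in $y\in\mathbb{Z}$,
\begin{equation}\label{eq:llt}
\sigma\sqrt{2\pi n}\;\PP(R_n=y)=e^{-y^2/(2\sigma^2n)}+o(1).
\end{equation}

\begin{lemma}\label{lem:free}
\textit{i)} If $\theta<1$, then $\nu_k\sim\kappa/\sqrt k$ with $\kappa>0$. If $\theta=1$, then $\inf_k\nu_k>0$.\\
\textit{ii)} For every $r\ge2$ there is a constant $C_r$ with $(\EE\|Y_k\|^r)^{1/r}\le C_r\sqrt k$.\\
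\textit{iii)} If $\theta<1$, then $\widehat Y_k$ converges in law to the Brownian bridge.
\end{lemma}

\begin{proof}
Put $g_n(y)=\sum_{j\ge0}\theta^j\,\PP(y+R_n=j)$. Then $\nu_k=g_k(0)$, and the law of the first $n$ steps of $Y_k$ has density
\begin{equation}\label{eq:density}
g_{k-n}(R_n)/\nu_k
\end{equation}
with respect to that of the first $n$ steps of $R$.

\textit{i)} Let $\theta<1$. The function $e^{-x^2/2}$ is Lipschitz and $\sum_j(j+1)\theta^j<\infty$, so \eqref{eq:llt} gives, uniformly in $y$,
\begin{equation}\label{eq:g}
\sqrt n\,g_n(y)=\kappa\, e^{-y^2/(2\sigma^2n)}+o(1),\qquad \kappa=\frac{1}{(1-\theta)\sigma\sqrt{2\pi}}.
\end{equation}
Now take $y=0$. If $\theta=1$, then $\nu_k=\PP(R_k\ge0)$ is positive and tends to $1/2$.

\textit{ii)} For large $k$ and $n\le2k/3$, the density \eqref{eq:density} is bounded by a constant. This follows from \eqref{eq:g} if $\theta<1$, and from $g_{k-n}\le1$ if $\theta=1$. The steps of $Y_k$ are exchangeable. Hence, by \eqref{eq:max}, the walk formed by \emph{any} $n\le2k/3$ consecutive steps of $Y_k$ has height $O(\sqrt n)$ in $L^r$. Apply this to the two halves of $Y_k$. Small $k$ only affect the constant.

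\textit{iii)} Fix $t\in(1/2,1)$ and let $n=\lceil tk\rceil$. By \eqref{eq:g}, the density \eqref{eq:density} equals
\[
(1-t)^{-1/2}\exp\left(-\frac{R_n^2}{2\sigma^2k(1-t)}\right)+o(1),
\]
with a uniform error. By Donsker's theorem, $\widehat Y_k$ restricted to $[0,t]$ thus converges to the law with density $(1-t)^{-1/2}\exp\big(-{\cal B}(t)^2/(2(1-t))\big)$ with respect to Wiener measure. This is the law of the Brownian bridge on $[0,t]$. By the bound for consecutive steps in \textit{ii)}, the expected oscillation of $\widehat Y_k$ on $[t,1]$ is at most $C\sqrt{1-t+1/k}$, with $C$ independent of $t$ and $k$. Let $k\to\infty$ and then $t\to1$, cf.\ \cite[Theorem 3.2]{Billingsley99}.
\end{proof}

\begin{lemma}\label{lem:J}
If $\theta<1$, then $\EE J_m=o(m)$. If $\theta=1$, then $\EE J_m\le\delta m$ for some $\delta<1$.
\end{lemma}

\begin{proof}
Let $\theta<1$. Recurrence \eqref{eq:rec} says that $\sum_m\mu_mz^m=\exp\big(\sum_{k\ge1}\nu_kz^k/k\big)$. As $\nu_k=O(k^{-1/2})$, it follows that $\sum_m\mu_m<\infty$. Dominated convergence in \eqref{eq:rec} now gives $m\mu_m\to0$. Using also $m\mu_m\ge\nu_m\sim\kappa/\sqrt m$, we obtain
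\[
\EE J_m\le\frac1{\nu_m}\sum_{j<m}j\mu_j\,\nu_{m-j}=O(\sqrt m)\sum_{j<m}\frac{j\mu_j}{\sqrt{m-j}}=O(\sqrt m)\cdot o(\sqrt m).
\]

Let $\theta=1$. Then $\mu_j=\PP(R_0,\ldots,R_j\ge0)$ is non-increasing, and $\varepsilon\le\nu_k\le1$ for some $\varepsilon>0$. Hence
\[
\PP(J_m\le m/2)\ge\varepsilon\,\frac{\sum_{j\le m/2}\mu_j}{\sum_{j<m}\mu_j}\ge\frac\varepsilon2,
\]
and we may take $\delta=1-\varepsilon/4$.
\end{proof}

The moment bound of Theorem \ref{theo:path} now follows by induction, for all $\theta$ at once.

\begin{lemma}\label{lem:moments}
For every $r\ge2$ there is a constant $L_r$ with $(\EE\|M_m\|^r)^{1/r}\le L_r\sqrt m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:J} there are $\delta<1$ and $m_0$ such that $\EE J_m\le\delta m$ for $m>m_0$. For these $m$ we have $\EE J_m^{r/2}\le\delta m^{r/2}$, since $J_m\le m$. Put
\[
L_r=\max\left\{d\sqrt{m_0},\ \frac{3C_r}{1-\delta^{1/r}}\right\}.
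\]
The claim holds for $m\le m_0$ because $\|M_m\|\le dm$. Let $m>m_0$ and assume it for all smaller lengths. The height of the right hand side of \eqref{eq:decomp} is at most $3\|Y_{m-J}\|+\|M_J\|$. So Minkowski's inequality and Lemma \ref{lem:free} \textit{ii)} give
\[
(\EE\|M_m\|^r)^{1/r}\le3C_r\sqrt m+L_r\big(\EE J_m^{r/2}\big)^{1/r}\le\big(3C_r+\delta^{1/r}L_r\big)\sqrt m\le L_r\sqrt m.\qedhere
\]
\end{proof}

\section{Limit distribution: excursions and negative drift}

Let $\theta<1$, realise $M_m$ by the right hand side of \eqref{eq:decomp}, and put $K=m-J$. By Lemma \ref{lem:J}, $K/m\to1$ in probability. Since $K$ is independent of the $Y_k$, Lemma \ref{lem:free} \textit{iii)} shows that $\widehat Y_K$ converges in law to the Brownian bridge. The map $V$ is continuous at every function with a unique minimum point, because the location of the first minimum is continuous there. Hence $V\widehat Y_K\tod\Bex$. Moreover, for all $t\in[0,1]$,
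\[
\left|\widehat M_m(t)-\sqrt{K/m}\;\big(V\widehat Y_K\big)\big(\min\{mt/K,1\}\big)\right|\le\frac{\|M_J\|}{\sigma\sqrt m}.
\]
The right hand side tends to $0$ in probability, since $\EE\|M_J\|^2\le L_2^2\,\EE J=o(m)$ by Lemmas \ref{lem:moments} and \ref{lem:J}. The time change differs from the identity by at most $J/m$, and $\sqrt{K/m}\to1$ in probability. Therefore $\widehat M_m\tod\Bex$.\qed

\section{Limit distribution: zero drift}\label{sec:zero}

Let $\theta=1$, so that $M_m$ is the walk $R$ conditioned to stay non-negative for $m$ steps. Following Bolthausen \cite{Bolthausen76}, we locate a copy of $M_m$ inside the free walk.

Call $n$ \emph{good} if $R_j\ge R_n$ for $n\le j\le n+m$, and let $N$ be the first good index. It is finite, since $m$ consecutive positive steps eventually occur. We have $N=n$ if and only if $n$ is good and
\begin{equation}\label{eq:past}
\text{for each $i<n$ there is a $j$ with $i<j\le\min\{i+m,n\}$ and $R_j<R_i$.}
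\end{equation}
Indeed, if $n$ is good and $R_j<R_i$ with $i<n<j\le i+m$, then $R_n\le R_j<R_i$, so $j$ can be replaced by $n$. Condition \eqref{eq:past} involves only the first $n$ steps. Hence $(R_{N+i}-R_N)_{0\le i\le m}$ has the law of $M_m$.

Let $f_m(t)=R_{mt}/(\sigma\sqrt m)$, interpolated linearly. If $f_m\ge f_m(t)$ on $[t,t+1]$ and $mt$ is not an integer, then the segment containing $t$ is non-decreasing, so $\lfloor mt\rfloor$ is good. Thus $T(f_m)=N/m$, and $Uf_m$ has the law of $\widehat M_m$. By Donsker's theorem and continuous mapping, it suffices to show that $T$, and hence $U$, is continuous at every $f$ with $T=T(f)<\infty$ and $f>f(T)$ on $(T,T+1]$.

Choose $\eta>0$ with $f>f(T)$ on $(T,T+1+\eta]$. Let $\phi_n\to f$ locally uniformly, and let $t_n$ minimise $\phi_n$ on $[T,T+1+\eta]$. Then $t_n\to T$. For large $n$ the interval $[t_n,t_n+1]$ lies in $[T,T+1+\eta]$, so $T(\phi_n)\le t_n$. This gives $\limsup T(\phi_n)\le T$. On the other hand, every limit point $t$ of $T(\phi_n)$ satisfies $f\ge f(t)$ on $[t,t+1]$, so $t\ge T$. Hence $\widehat M_m\tod U{\cal B}$, which has the law of $\Bme$. This completes the proof of Theorem \ref{theo:path}.\qed

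\section{Concentration of $Z_m$: positive drift}

Let $\gamma>0$, and let $R'$ be the random walk with step probabilities $s_i/S(1)$, whose steps have mean $\gamma$. By the strong law of large numbers $R'_n\to\infty$, so $R'$ attains its overall minimum. Hence for some $n$ the event that $R'_{n+i}\ge R'_n$ for all $i\ge0$ has positive probability. This probability equals $q=\PP(R'_i\ge0\text{ for all }i)$.

The variable $Z_m$ is distributed as $\sum_{i\le m}R'_i$ conditioned on $R'_0,\ldots,R'_m\ge0$, an event of probability at least $q$. Without conditioning, the sum has mean $\gamma m(m+1)/2$ and variance $\textnormal{Var}(R'_1)\sum_{j\le m}j^2$. Therefore
\[
\EE\left(Z_m-\frac{\gamma m(m+1)}2\right)^2\le\frac{\textnormal{Var}(R'_1)\,m^3}{q}.
\]
This gives the asserted mean and standard deviation, and Chebyshev's inequality gives the convergence in probability. Theorem \ref{theo:area} is proved.\qed

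\section{Conclusion}

The three Brownian area laws belong to a single family of weighted meanders, indexed by $\theta\in[0,1]$. What separates the excursion limit from the meander limit is whether $\sum_k\nu_k/k$ converges, a question about the free walk alone. When it converges, the remainder in \eqref{eq:decomp} is negligible and the path is essentially a shifted bridge.

The area plays no special role in the argument. Theorem \ref{theo:path} gives convergence in law and of all moments for every continuous functional of polynomial growth, for instance the height. In \cite{Sch11} this stronger property was available only for Bernoulli steps.

\end{document}
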